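\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering,textwidth=6in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\ord}{ord}
\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BA}{\mathbb{A}}
\newcommand{\CG}{\mathcal{G}}\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\ov}{\overline}

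\title[Jordan groups]{Jordan properties of automorphism groups of open
varieties fibered over a non-uniruled base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be an algebraic variety over an algebraically closed field of
characteristic zero. We prove that $\Aut(W)$ is Jordan whenever the fibers of
the maximal rationally connected fibration of $W$ have dimension at most two.
The base $Y$ of the fibration is arbitrary, and the bound two is optimal. For
larger fibers the answer depends on the least dimension $g$ of a nonzero
abelian variety acting faithfully on a model of $Y$. All $\BA^r$-bundles over
models of $Y$ have Jordan automorphism groups if $r^2<4g$, and some do not if
$r\ge 3g$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero. Varieties
are irreducible and separated, but need not be smooth or quasiprojective. The
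groups of biregular and birational automorphisms of $X$ are denoted by
$\Aut(X)$ and $\Bir(X)$. An \emph{$\BA^r$-bundle} is a Zariski locally trivial
fibration with fiber $\BA^r$, with arbitrary polynomial transition maps.

\begin{defn}
A group is \emph{Jordan} \cite{Po} if, for some $J$, each of its finite
subgroups has a normal abelian subgroup of index at most $J$. It is
\emph{strongly Jordan} \cite{BZ2} if, in addition, its finite abelian subgroups
are generated by a bounded number of elements.
\end{defn}

Popov \cite{Po} raised the problem of deciding when $\Aut(X)$ and $\Bir(X)$ are
Jordan; see \cite{BZ4} for a survey. The group $\Aut(X)$ is Jordan for surfaces
\cite{Po,Za2,BZ1} and for projective varieties \cite{MZ}. The group $\Bir(X)$ is
Jordan if $X$ is not uniruled or has irregularity zero \cite{PS0,PS1,Bi}, or if
$X$ is a conic bundle without rational sections over a non-uniruled base
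\cite{BZ2}. Zarhin \cite{Za1} used theta groups to show that
$\Bir(A\times\BP^r)$ is not Jordan for a nonzero abelian variety $A$ and
$r\ge1$.

The work closest to ours is that of Bandman and Zarhin \cite{BZ3}. They proved
that $\Aut(W)$ is strongly Jordan if $W$ is quasiprojective and birational to
$Y\times\BP^1$, where $Y$ is smooth, projective and contains no rational curves.
Our aim is to allow every non-uniruled $Y$ and to find how far the dimension of
the second factor can be raised.

\begin{defn}
Let $W\dashrightarrow Y$ be the maximal rationally connected fibration of a
smooth projective model of $W$ \cite[IV.5]{Ko}. We call $Y$ the \emph{base} of
$W$; it is not uniruled \cite{GHS}. Put $r(W)=\dim W-\dim Y$. Let $g(Y)$ be the
least dimension of a nonzero abelian variety acting faithfully on a projective
variety birational to $Y$, with $g(Y)=\infty$ if there is none.
\end{defn}

Our main result is the following.

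\begin{theorem}\label{main}
Let $W$ be a variety of any dimension with $r(W)\le2$. Then $\Aut(W)$ is
strongly Jordan. In particular, this holds if $W$ is birational to
$Y\times\BP^1$ or $Y\times\BP^2$, where $Y$ is any non-uniruled variety.
\end{theorem}

The second theorem concerns larger fibers.

\begin{theorem}\label{second}
Let $Y$ be a non-uniruled variety and $g=g(Y)$.
\begin{itemize}
\item[(a)] If $g=\infty$, then $\Aut(W)$ is strongly Jordan for every variety
$W$ with base $Y$.
\item[(b)] If $r\ge3g$, then there is an $\BA^r$-bundle $W$ over a smooth
projective model of $Y$ such that $\Aut(W)$ is not Jordan.
\item[(c)] If $r^2<4g$, then $\Aut(W)$ is strongly Jordan for every
$\BA^r$-bundle $W$ over a variety birational to $Y$. If $Y$ is a very general
polarized complex abelian variety, the same is true for all $r\le g=\dim Y$.
\end{itemize}
\end{theorem}

Part (a) is a quick consequence of \cite{PS0,PS1,Bi} and is included for
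comparison. Theorem \ref{main} and parts (a) and (b) give at once:

\begin{corollary}\label{cor}
For a non-uniruled $Y$, consider the assertion that every variety birational to
$Y\times\BP^r$ has a Jordan automorphism group.
\begin{itemize}
\item[(i)] It holds for all $Y$ if and only if $r\le2$.
\item[(ii)] For a given $Y$ with $g(Y)=1$, it holds if and only if $r\le 2$.
\item[(iii)] For a given $Y$, it holds for all $r$ if and only if $g(Y)=\infty$.
\end{itemize}
\end{corollary}

We do not decide this assertion when $3\le r<3g(Y)<\infty$. In that range we
prove only Theorem \ref{second}(c), which shows that the linear growth in $g$ of
the rank in (b) cannot be avoided.

\begin{remark}
Passing to orbits of an abelian variety and completing the fibers are ideas of
\cite{BZ3}. Smith theory was applied to the Jordan property by Mundet i Riera
\cite{Mun}. The examples in (b) combine the theta groups of \cite{Za1} with
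Jouanolou's device \cite{Jo} and Danielewski's fiber product trick \cite{Da}.
Realizing many equivariant bundles on one smooth manifold is an idea of
\cite{CPS,Sz}.
\end{remark}

Section \ref{s1} collects known facts and treats fibrations into curves. In
Section \ref{s2} a hypothetical counterexample is replaced by one fibered over
an abelian variety. Sections \ref{s3} and \ref{s4} prove the two theorems.
Except in the proof of Theorem \ref{second}(b), we take $k=\BC$; Remark
\ref{field} explains why this is enough.

\section{Preliminaries}\label{s1}

Call a finite group \emph{$c$-abelian} if it has an abelian subgroup of index at
most $c$ generated by at most $c$ elements. This property passes to subgroups
and quotients. A group $\CG$ is strongly Jordan exactly when all its finite
subgroups $G$ are $c$-abelian for one $c$. The word \emph{bounded} always means
bounded independently of $G$, and \emph{boundedly abelian} means $c$-abelian
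with bounded $c$.

A subgroup $\CG_1\subset\CG$ is \emph{large} if $[G:G\cap\CG_1]$ is bounded. If a
large subgroup is strongly Jordan, so is $\CG$. By Minkowski's theorem, the
kernel of an action on a finitely generated abelian group or on a
finite-dimensional $\BQ$-vector space is large.

We use the following facts.

\begin{itemize}
\item[(F1)] In a $c$-abelian group, the $c!$-th powers generate a characteristic
abelian subgroup of index at most $c\,(c!)^c$.

\item[(F2)] If $G$ has a normal subgroup of bounded order with boundedly abelian
quotient, then $G$ is boundedly abelian (Klyachko; see
\cite[Lemmas 2.7 and 2.8]{PS1}).

\item[(F3)] Algebraic groups are strongly Jordan. For projective $X$, the subgroup
$\Aut^0(X)$ is large in $\Aut(X)$, so $\Aut(X)$ is strongly Jordan \cite{MZ}.

\item[(F4)] For rationally connected $X$, the group $\Bir(X)$ is strongly Jordan.
Indeed, a subgroup of bounded index in $G$ fixes a point of a smooth projective
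model \cite{PS0,Bi}, and so embeds in $\mathrm{GL}_{\dim X}(\BC)$.

\item[(F5)] A non-uniruled variety has a projective model $Y$ such that
$\Aut^0(Y)$ is an abelian variety and is large in $\Bir(Y)$. To see this, take a
$\BQ$-factorial quasi-minimal model. Its birational self-maps are isomorphisms
in codimension one \cite[Section 4]{PS1}. Those acting trivially on
$\NS(Y)_\BQ$ take ample divisors to ample divisors, hence are biregular. Now use
(F3). The group $\Aut^0(Y)$ has trivial linear part because $Y$ is not uniruled.

\item[(F6)] An automorphism of finite order of a variety is trivial if it fixes a
scheme point and acts trivially on its residue field and cotangent space. If a
finite group acts fiberwise on a smooth morphism, its fixed locus is smooth over
the base. Hence, for a smooth morphism of varieties, a faithful fiberwise action
of a finite group is faithful on every nonempty fiber.

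\item[(F7)] For a line bundle $L$ on an abelian variety, let $\Th(L)$ be its theta
group, that is, the group of automorphisms of $L$ covering translations
\cite[\S23]{Mum}. It is a central extension of $K(L)=\{a: t_a^*L\cong L\}$ by
$\mathbb G_m$, and it is commutative over $K(L)^0$. The group $K(L)$ depends only
on the N\'eron--Severi class of $L$. So finite subgroups of $\Th(L)$ are
$c$-abelian with $c$ depending only on this class.
\end{itemize}

\begin{lemma}\label{proj}
If $\CG\subset\Aut(V)$ preserves a nonempty projective closed subset $Z$ of the
variety $V$, then $\CG$ is strongly Jordan.
\end{lemma}

\begin{proof}
Passing to a subgroup of finite index, assume $Z$ irreducible. Let $I$ be its
ideal sheaf. The group $\CG$ acts on the irreducible component of
$\BP(I/I^2\oplus\CO_Z)$ that dominates $Z$. This is a projective variety, and
finite subgroups act on it faithfully by (F6). Apply (F3).
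\end{proof}

\begin{lemma}\label{bundle}
Let $S$ be a connected algebraic group and $\alpha:S\to A$ the quotient by its
largest connected linear subgroup. Let $\theta$ be an ample line bundle on $A$
and $n\ge1$. There is $c=c(S,\theta,n)$ with the following property. Let $\CE$ be
a vector bundle of rank $n$ on $S$ such that $\CE\otimes\alpha^*\theta$ and
$\CE^\vee\otimes\alpha^*\theta$ are globally generated. Then every finite group
$G$ of automorphisms of $\CE$ covering left translations is $c$-abelian.
\end{lemma}

\begin{proof}
All bounds in this proof depend only on $S,\theta,n$. The kernel $N$ of $G\to S$
acts faithfully on a fiber of $\CE$. By Jordan's theorem and (F1), it has a
characteristic abelian subgroup $N_0$ of bounded index. Write
$\CE=\bigoplus\CE_\chi$ according to the characters of $N_0$, with $\CE_\chi$ of
rank $n_\chi>0$. A subgroup $G_1\supset N_0$ of index at most $n!$ in $G$
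preserves every summand.

The map $\alpha^*:\Pic(A)\to\Pic(S)$ has finite cokernel and finitely generated
kernel \cite[Proposition 6.10]{Sa}. Let $e$ be the order of the cokernel times
the order of the torsion subgroup of the kernel. Then we can write
\[
(\det\CE_\chi)^{e}\cong\alpha^*L_\chi
\]
so that the image of $G_1$ in $A$ lies in $K(L_\chi)$. Indeed, if $\alpha^*L$ is
$G_1$-invariant and $a$ is in this image, then $t_a^*L\otimes L^{-1}$ is a
torsion element of $\ker\alpha^*$.

An element of $G_1$ acts on $\alpha^*L_\chi$ as an element of $\Th(L_\chi)$ times
a unit on $S$. By Rosenlicht's theorem, units on $S$ are constant multiples of
characters. So $\CO(S)^*/\BC^*$ is torsion-free and translations act on it
trivially. The class of our unit is therefore a homomorphism
$G_1\to\CO(S)^*/\BC^*$, which must be trivial. We obtain a homomorphism
\begin{equation}\label{hom}
G_1\longrightarrow S\times\prod_\chi\Th(L_\chi).
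\end{equation}
Its kernel lies in $N$, and all $\chi^{en_\chi}$ are trivial on its intersection
with $N_0$. So the kernel has bounded order.

The line bundles $\alpha^*(L_\chi^{\pm1}\otimes\theta^{en_\chi})$ have nonzero
sections. The sheaf $\alpha_*\CO_S$ is the union of the vector bundles associated
with the finite-dimensional subrepresentations of the regular representation of
$\ker\alpha$. These bundles are translation invariant, hence are iterated
extensions of elements of $\Pic^0(A)$ \cite[Theorem 4.17]{Muk}. It follows that
$L_\chi^{\pm1}\otimes\theta^{en_\chi}$ are algebraically equivalent to effective
line bundles, and so are nef. Only finitely many classes $\xi\in\NS(A)$ have both
$en\theta+\xi$ and $en\theta-\xi$ nef. By (F3) and (F7), the image of \eqref{hom}
is boundedly abelian. Conclude by (F2).
\end{proof}

\begin{proposition}\label{curves}
Let $\psi:W\to V$ be a dominant morphism whose generic fiber is a smooth
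geometrically irreducible curve that is affine or has genus zero. Let an
algebraic group $S$ act faithfully on $V$. Suppose that $\CG\subset\Aut(W)$ and
that $\psi$ is equivariant for a homomorphism $\CG\to S$. Then $\CG$ is strongly
Jordan.
\end{proposition}

\begin{proof}
We may assume that the image of $\CG$ is dense in $S$ and that $S$ is connected.
An affine curve of positive genus has finitely many automorphisms, so in that
case (F2) and (F3) apply.

Suppose that the genus is zero. Let $\CE\subset\psi_*T_{W/V}$ be the sheaf of
vertical vector fields that are regular on the smooth completion of the generic
fiber. It is $\CG$-equivariant. The action is faithful because
$\mathrm{PGL}_2$ acts faithfully on its Lie algebra.

Over a dense open set $U\subset V$, the variety $W$ is a fiberwise dense open
subset of a smooth conic bundle, and $\CE$ is locally free of rank $3$. Hence
$\CE$ is locally free on $V_0=\CG U$. The closed set $V\setminus V_0$ is invariant
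under $\CG$, and therefore under $S$.

Pull $\CE$ back along an orbit map $S\to V_0$. Finite subgroups of $\CG$ still act
faithfully, since the eigenvalues of a fiberwise automorphism of finite order are
constant on $V_0$. The morphism $\alpha$ of Lemma \ref{bundle} is affine, so that
lemma applies for a sufficiently ample $\theta$.
\end{proof}

\section{Critical triples and related models}\label{s2}

A \emph{critical triple} $(W,\pi,\CG)$ consists of a variety $W$, a dominant
morphism $\pi:W\to B$ to an abelian variety, and a group $\CG\subset\Aut(W)$
covering translations of $B$, such that:
\begin{itemize}
\item the generic fiber $W_K$, where $K=\BC(B)$, is smooth and geometrically
irreducible;
\item $\CG$ is not strongly Jordan;
\item every subgroup of $\CG$ that is not strongly Jordan has Zariski dense image
in $B$.
\end{itemize}
Such triples have the following properties.

\begin{description}
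\item[a] The $\CG$-translates of any nonempty open set $U\subset B$ cover $B$. So
a $\CG$-invariant property that is local on $B$ and holds over some $U$ holds
everywhere. In particular, $\pi$ is smooth and surjective with irreducible
fibers. By \cite[Corollaire 5.1]{Ve}, it is a topological fiber bundle.

\item[b] Replacing $\CG$ by a large subgroup gives a critical triple.

\item[c] Base change by an isogeny $B'\to B$ gives a critical triple, with group
$\CG\times_BB'$. Indeed, this group maps onto $\CG$ with finite kernel. By (F2), a
subgroup is strongly Jordan if and only if its image is.

\item[d] Let $P\subset\CG$ be a finite $p$-group acting trivially on $B$. For a
small ball $\Delta\subset B$ and any $b\in\Delta$, the pair
$(\pi^{-1}\Delta,\pi^{-1}b)$ has zero homology. By Smith theory
\cite[Chapter III]{Bre}, passing to $P$-fixed points does not increase the total
mod $p$ Betti number of a space or a pair. Hence
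\[
H_*\big((\pi^{-1}b)^P,\BF_p\big)\cong H_*\big((\pi^{-1}\Delta)^P,\BF_p\big).
\]
So the smooth morphism $W^P\to B$ factors as $W^P\to B_P\to B$, where the first
map is surjective with connected fibers and the second is finite \'etale. Here
$B_P$ may be disconnected or empty. The mod $p$ Betti numbers of the fibers of
$W^P\to B_P$ are locally constant. The degree of $B_P\to B$ is at most the total
mod $p$ Betti number of a fiber of $\pi$, and so is bounded independently of $p$
and $P$.
\end{description}

\begin{lemma}\label{exist}
Suppose that $\Aut(W)$ is not strongly Jordan. Choose the base $Y$ of $W$ as in
{\rm(F5)}, and let $W^\circ$ be the set of smooth points of $W$ at which
$W\dashrightarrow Y$ is defined. Then there is a critical triple $(W',\pi,\CG)$
over an abelian subvariety $B\subset\Aut^0(Y)$ whose fibers are isomorphic to
general fibers of $W^\circ\to Y$.
\end{lemma}

\begin{proof}
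By (F5), there are countable subgroups $\CG\subset\Aut(W)$ that are not strongly
Jordan and act on $Y$ through $\Aut^0(Y)$. Choose one for which the closure $B$
of the image is minimal. Then every subgroup of $\CG$ that is not strongly Jordan
has dense image in $B$. In particular, $B$ is connected.

The set $W^\circ$ is $\CG$-invariant. Take a very general point $w\in W^\circ$,
with image $y\in Y$. No nontrivial element of $\CG$ fixes $w$, and no nonzero
torsion point of $B$ fixes $y$. So the orbit $By$ is isomorphic to $B$, and $\CG$
acts faithfully on its preimage $W'\subset W^\circ$. Near $y$, the fibers of
$W'\to By$ are general fibers of $W^\circ\to Y$, and this morphism is smooth with
irreducible fibers. Translating by $\CG$ gives the same over all of $By$.
\end{proof}

\begin{lemma}\label{model}
Let $\pi:V\to B$ be a smooth surjective morphism with irreducible fibers onto an
abelian variety, and let $K=\BC(B)$. Let a group $\CG$ act on $V$, covering a
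dense group of translations. Suppose that the action on $V_K$ extends to a smooth
projective completion $X$ of $V_K$ and preserves the class of a very ample
divisor $H$. Then $V$ is equivariantly birational to a complex projective variety
on which $\CG$ acts biregularly.
\end{lemma}

\begin{proof}
For a prime divisor $D\subset B$, let $\ord_D$ be the order along the prime
divisor $\pi^{-1}D$. Define a sheaf on $B$ by
\[
\CE(U)=\{f\in H^0(X,\CO(H)):\ \ord_Df\ge0\text{ for all $D$ meeting }U\}.
\]
Over a dense open subset of $B$, the variety $X$ spreads out to a smooth
projective family in which $V$ is fiberwise dense. There $\CE$ is the direct
image of a line bundle. So $\CE$ is locally free of finite rank on a dense open
set.

Let $\gamma\in\CG$ cover the translation $t$, and write
$\gamma^*H=H+\operatorname{div}u$. The map $f\mapsto u\,\gamma^*f$ is an
isomorphism
\[
t^*\CE\cong\CE\Big(-\sum_D\ord_D(u)\,D\Big).
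\]
Thus $\CE$ is locally free everywhere, and the action of $\CG$ on
$\BP(H^0(X,\CO(H)))$ extends to $\BP(\CE)$. Take the closure of $X$ in
$\BP(\CE)$.
\end{proof}

\begin{lemma}\label{tower}
Let $(W,\pi,\CG)$ be a critical triple whose fibers are rational surfaces. There
is no $\CG$-invariant field $K\subset K_1\subset\BC(W)$ such that:
\begin{itemize}
\item[(i)] $K_1$ has transcendence degree one over $K$ and is algebraically closed
in $\BC(W)$;
\item[(ii)] $K_1$ contains a function $f\in\CO(W_K)\setminus K$;
\item[(iii)] $W_K$ is affine, or $\BC(W)/K_1$ has genus zero.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $K_1$ exists. Let $\ov T$ be the smooth projective $K$-curve with
function field $K_1$. It has genus zero by L\"uroth's theorem. The integral
closure of $K[f]$ in $K_1$ lies in $\CO(W_K)$. So $W_K$ maps onto an affine open
subset $T\subset\ov T$.

Over a dense open set $U\subset B$, this map spreads out to a faithfully flat
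morphism $\pi^{-1}U\to T_U$, where $T_U\to U$ is smooth and affine with
irreducible fibers. Put
\[
W_1=\Spec_B(\pi_*\CO_W\cap K_1).
\]
The group $\CG$ acts on $W_1$, and $W_1=T_U$ over $U$. By \textbf{a}, the morphism
$W_1\to B$ is smooth and surjective with irreducible fibers. Lemma \ref{model},
with $H$ anticanonical on $\ov T$, gives a projective $\CG$-model $X_1$ of $W_1$.

By (F3), a large subgroup of $\CG$ acts on $X_1$ through $\Aut^0(X_1)$. Apply
Proposition \ref{curves} to the domain of definition of $W\dashrightarrow X_1$.
It shows that this subgroup is strongly Jordan, a contradiction.
\end{proof}

\begin{proposition}\label{affine}
If there is a critical triple whose fibers are rational surfaces, then there is
one for which, in addition, $\pi$ is affine and $\CO(W_{\ov K})^*=\ov K^*$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that $\CO(W_K)$ has transcendence degree two over $K$.
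Put $F=W_{\ov K}$. Take a smooth projective completion $X$ of $F$, and contract
$(-1)$-curves in $X\setminus F$ until none is left.

Suppose first that $K_X\cdot C\ge0$ for all curves $C\subset X\setminus F$. We claim
that a completion with this property is unique. Let $X'$ be another. If
$X\dashrightarrow X'$ is not a morphism, resolve it by a minimal sequence of
blow-ups $X''\to X$, with centers outside $F$. The last exceptional curve $E$ maps
birationally onto a curve $C'\subset X'\setminus F$. Then
$K_{X'}\cdot C'\le K_{X''}\cdot E=-1$, which is impossible. The claim follows by
symmetry.

Consequently, all semilinear automorphisms of $F$ extend to $X$. So $X$ descends
to a completion of $W_K$ on which $\CG$ acts. A large subgroup acts trivially on
its finitely generated Picard group. By \textbf{b}, Lemma \ref{model} and (F3),
this subgroup is strongly Jordan, a contradiction.

Hence some curve $C\subset X\setminus F$ has $K_X\cdot C<0$. It is not a
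$(-1)$-curve, so $C^2\ge0$. If $C^2>0$, then $C$ is big and the transcendence
degree is two. If $C^2=0$, then $C$ is a fiber of a ruling $X\to\BP^1$, which gives
a nonconstant regular function on $F$. If the transcendence degree were one, the
algebraic closure in $\BC(W)$ of the fraction field of $\CO(W_K)$ would define
this ruling. That contradicts Lemma \ref{tower}.

\textbf{Step 2.} We make $\pi$ affine. The ring of regular functions on a normal
surface is finitely generated (Zariski; see \cite[Section 6]{Sch}). The ring
$\CO(W_K)$ is integrally closed in $\BC(W)$, so by Step 1 its fraction field is
$\BC(W)$. Put $V=\Spec_B\pi_*\CO_W$.

Spread out the birational morphism $W_K\to\Spec\CO(W_K)$ to $\pi^{-1}U\to V'$.
After shrinking $U$, the variety $V'$ is normal, affine and flat over $U$ with
irreducible fibers, and the morphism is an isomorphism over an open set meeting
every fiber. A regular function on $\pi^{-1}U$ then has no polar divisor on $V'$.
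So $V=V'$ over $U$.

The generic fiber of $V$ is a normal surface. By \textbf{a}, the scheme $V$ is a
variety and the non-smooth locus of $V\to B$ is finite over $B$. This locus is
projective and $\CG$-invariant, and $\CG$ acts faithfully on $V$. By Lemma
\ref{proj}, the locus is empty. We may therefore replace $W$ by $V$.

\textbf{Step 3.} We remove the units. The group
$\Lambda=\CO(W_{\ov K})^*/\ov K^*$ is free abelian of finite rank. Let $K'/K$ be the
finite extension cut out by the Galois action on $\Lambda$. Each element of $\CG$
lifts to a semilinear automorphism of $W_{\ov K}$, which normalizes the Galois
action. So the corresponding automorphism of $K$ extends to $K'$.

The branch locus of the normalization $B'$ of $B$ in $K'$ is thus
$\CG$-invariant, hence empty. So $B'\to B$ is an isogeny for a suitable origin. By
\textbf{c}, we may assume that $K'=K$. Hilbert's Theorem 90 then gives
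$\Lambda=\CO(W_K)^*/K^*$. By \textbf{b}, we may assume that $\CG$ acts trivially on
$\Lambda$. If $u\in\CO(W_K)^*\setminus K$, then the algebraic closure of $K(u)$ in
$\BC(W)$ is $\CG$-invariant, contrary to Lemma \ref{tower}. So $\Lambda=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

We need one fact about a single surface.

\begin{lemma}\label{surface}
Let $F$ be a smooth affine rational surface with $\CO(F)^*=\BC^*$ and
$\rho=\operatorname{rank}\Pic(F)>0$. Let $C\subset\Aut(F)$ be a finite cyclic group
that acts trivially on $\Pic(F)$ and fixes pointwise $\rho+1$ disjoint irreducible
curves $\ell_0,\dots,\ell_\rho$. Then $m=|C|$ is bounded in terms of $F$.
\end{lemma}

\begin{proof}
Let $\tau$ be the order of the torsion subgroup of $\Pic(F)$, let
$\Pi\cong\BZ^\rho$ be the quotient by that subgroup, and put $m'=m/\gcd(m,\tau)$.

Since $H^2(C,\BC^*)=0$, every line bundle on $F$ has a $C$-linearization, unique up
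to a character. The characters by which $C$ acts along the $\ell_i$, taken modulo
a common character, define a homomorphism
\[
w:\Pic(F)\longrightarrow(\BZ/m)^{\rho+1}/(\BZ/m)\cong(\BZ/m)^\rho .
\]
On $\CO(\ell_i)$ the character is faithful along $\ell_i$ and trivial along the
other curves. So $w$ is surjective. Then $\tau w$ induces a surjection
$\Pi\to(\BZ/m')^\rho$, whose kernel must be $m'\Pi$. In particular:
\begin{itemize}
\item[($*$)] a $C$-invariant divisor on $F$ whose multiplicities along the $\ell_i$
are divisible by $m$ has class in $m'\Pi$.
\end{itemize}

Fix a smooth projective completion $X_0$ of $F$. The classes orthogonal to all
boundary components form a lattice of rank $\rho$. It is negative definite by the
Hodge index theorem, since the boundary of an affine surface supports a divisor
of positive square. Fix a nonzero class $x$ in it, independently of $C$.

Pull $x$ back to a $C$-equivariant smooth projective completion $X$ dominating
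$X_0$. It remains orthogonal to the boundary, so intersection with $x$ factors
through $\Pi$. For $c\in C$, the class $c^*x-x$ is both supported on the boundary
and orthogonal to it. It has square zero, and hence vanishes.

Let $q:X\to X/C$ be the quotient and $\sigma:X'\to X/C$ a resolution. Put
$y=\sigma^*q_*x\in\Pic(X')_\BQ$. Since $q^*q_*x=mx$, we have $y^2=mx^2$. For every
prime divisor $D$ on $X'$, assertion ($*$) gives
\[
y\cdot D=x\cdot q^*\sigma_*D\in m'\BZ .
\]
The surface $X'$ is rational, so $\Pic(X')$ is unimodular and $y/m'$ is integral.
Hence $(m')^2$ divides $mx^2\ne0$, and $m\le\tau^2|x^2|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiplying $W$ by a projective space, we may assume that $r(W)=2$. Suppose that
$\Aut(W)$ is not strongly Jordan. Rationally connected surfaces are rational. So
by Lemma \ref{exist} there is a critical triple as in Proposition \ref{affine},
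which we again denote by $(W,\pi,\CG)$. We obtain a contradiction by showing that
every finite subgroup $G\subset\CG$ is boundedly abelian.

Fix a general closed fiber $F$. For a smooth affine rational surface with smooth
completion $X$, the units modulo constants and the Picard group are the kernel
and the cokernel of the map from boundary divisors to $\Pic(X)$. Spreading out a
completion of $W_{\ov K}$, we get $\CO(F)^*=\BC^*$ and
$\Pic(F)\cong\Pic(W_{\ov K})$. Since $\Pic(X)=H^2(X,\BZ)$, we also get $b_1(F)=0$
and $\Pic(F)\subset H^2(F,\BZ)$. With $\rho=\operatorname{rank}\Pic(F)$, the
topological Euler characteristic of the affine surface $F$ satisfies
\begin{equation}\label{euler}
e(F)=1+b_2(F)\ge\rho+1 .
\end{equation}

\textbf{Case 1.} \emph{A subgroup $G_1\subset G$ of bounded index preserves a closed
subvariety $Z\subset W$ that is finite \'etale of bounded degree over $B$.}

Then $Z\to B$ is isomorphic to one of finitely many isogenies, and $G_1$ acts on
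$Z$ by translations. By (F6), it acts faithfully on $T_{W/B}|_Z$. As $\pi$ is
affine, there is an ample $\theta$ on $B$, independent of $G$, such that
$T_{W/B}\otimes\pi^*\theta$ and $\Omega_{W/B}\otimes\pi^*\theta$ are globally
generated. Lemma \ref{bundle}, with $S=Z$, shows that $G_1$ is boundedly abelian.
So is $G$.

\smallskip
We now look for such a $Z$ among fixed loci. The kernel $N$ of $G\to B$ acts
faithfully on $F$. By (F4) and (F1), it has a characteristic abelian subgroup
$N_1$ of bounded index and bounded rank. Fix a positive integer $d$ divisible by
$e(F)$ and by the orders of all automorphisms of finite order of $H^2(F,\BZ)$. Let
$N_0$ be the group of $d$-th powers in $N_1$. It is normal in $G$, has bounded
index in $N$, and acts trivially on $H^2(F,\BZ)$.

Every Sylow subgroup of $N_0$ has a fixed point in $F$. Indeed, the length of a
shortest orbit of a Sylow subgroup of $N_1$ divides the lengths of all its
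orbits. So it divides $e(F)$, and hence $d$.

If $N_0$ is trivial, we are done by (F2). Otherwise let $P$ be a nontrivial Sylow
subgroup of $N_0$. It is normal in $G$, so $G$ acts on $W^P\to B_P$. By
\textbf{d}, the number of components of $W^P$ is bounded. If $F^P$ has an isolated
point, the component of $W^P$ through it maps isomorphically onto a component of
$B_P$, and we are in Case 1.

Assume therefore that $F^P$ is a disjoint union of smooth affine curves. Then $P$
acts faithfully on a normal line, so it is cyclic. The Lefschetz formula gives
$e(F^P)=e(F)$. The only connected smooth affine curve of positive Euler
characteristic is $\BA^1$. By \eqref{euler}, the set $F^P$ has distinct components
$\ell_0,\dots,\ell_\rho$ isomorphic to $\BA^1$.

Let $Z_i$ be the component of $W^P$ containing $\ell_i$, and $B_i$ its image in
$B_P$. By \textbf{d}, all fibers of the smooth morphism $Z_i\to B_i$ are affine
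lines. Let $C$ be the kernel of the action of $N_0$ on $B_P$. It is normal in $G$
and has bounded index in $N$.

Suppose that $C$ acts nontrivially on some $\ell_i$. By (F6), it acts nontrivially
on every fiber of $Z_i\to B_i$, and so has exactly one fixed point there. Then
$Z_i^C\to B_i$ is smooth and bijective, hence an isomorphism. The stabilizer of
$Z_i$ in $G$ preserves $Z_i^C$, so we are again in Case 1.

Otherwise $C$ fixes every $\ell_i$ pointwise. It acts faithfully on the normal
line to $\ell_0$, so it is cyclic. Two cases remain.

\textbf{Case 2.} \emph{$C$ fixes the $\ell_i$ pointwise and $\rho>0$.}

Lemma \ref{surface} bounds $|C|$, and hence $|N|$. Apply (F2).

\textbf{Case 3.} \emph{$C$ fixes the $\ell_i$ pointwise and $\rho=0$.}

Put $\tau=|\Pic(F)|$ and $\omega=\det\Omega_{W/B}$. The bundle $\omega^\tau$ is
trivial on $W_{\ov K}$. As the units are constant, Hilbert's Theorem 90 shows that
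it is trivial on $W_K$. Since $\pi$ is smooth with irreducible fibers,
$\omega^\tau\cong\pi^*L$ for a line bundle $L$ on $B$ that does not depend on $G$.

Because $\CO(W_K)^*=K^*$, the action of $G$ on $\omega^\tau$ descends to a
homomorphism $G\to\Th(L)$. Its kernel lies in $N$. Along $\ell_0$, the group $C$
acts on $\omega$ by a faithful character. So the kernel meets $C$ in at most $\tau$
elements, and has bounded order. Conclude by (F7) and (F2).
\end{proof}

\section{Proof of Theorem \ref{second}}\label{s4}

\begin{proof}[Proof of {\rm(a)}]
If $\Aut(W)$ were not strongly Jordan, Lemma \ref{exist} would give a critical
triple with $B=0$. Its total space would be birational to a rationally connected
variety, contrary to (F4).
\end{proof}

For (b) we use three facts about a smooth affine variety of dimension $n$ over
$k$. A class of rank $n$ in $K_0$ is the class of a vector bundle (Serre's
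splitting theorem). Vector bundles of rank $n$ with the same class are isomorphic
\cite{Su}. A vector bundle of rank $n$ whose Chern class in $\mathrm{CH}^n$
vanishes has a trivial direct summand of rank one \cite{Mur}. We identify vector
bundles with their total spaces.

\begin{proposition}\label{example}
Let $A$ be an abelian variety of dimension $g\ge1$. There is an $\BA^{3g}$-bundle
$W\to A$ such that, for every sufficiently large prime $p$, a nonabelian group
$G_p$ of order $p^3$ acts faithfully on $W$, covering translations.
\end{proposition}

\begin{proof}
Take a symmetric very ample line bundle $\theta$ on $A$, with class $t\in K_0(A)$,
and sections $a_0,\dots,a_g$ without common zeros. Put
\[
J=\Big\{(x_i)\in(\theta^{-1})^{\oplus(g+1)}:\ \sum a_ix_i=1\Big\}.
\]
This is the complement of an ample divisor in $A\times\BP^g$, so it is affine of
dimension $2g$. It is a torsor under a vector bundle $M$ on $A$ of class
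$(g+1)t^{-1}-1$. Its pullback $J_p$ under multiplication by $p$ is also affine. It
is a torsor under a bundle $M_p$ of class $(g+1)t^{-p^2}-1$, and $A[p]$ acts on it.

Let $E$ and $R_p$ be the cokernels of general maps
\[
(\theta^{-1})^{\oplus(g+1)}\to\CO_A^{\oplus(3g+1)},\qquad
(\theta^{-1}\oplus\theta^{-p^2})^{\oplus(g+1)}\to\CO_A^{\oplus(3g+2)} .
\]
The expected codimensions of the degeneracy loci exceed $g$. So $E$ and $R_p$ are
vector bundles, of ranks $2g$ and $g$, with
\[
[E]=3g-[M],\qquad [R_p]=3g-[M]-[M_p].
\]
Define $W=J\times_AE$. It does not depend on $p$.

By cancellation, $E$ and $M_p\oplus R_p$ become isomorphic on $J$. Torsors under
vector bundles are trivial over affine varieties. So there are isomorphisms over
$A$
\begin{equation}\label{swap}
W\cong J\times_AM_p\times_AR_p\cong J\times_AJ_p\times_AR_p
\cong J_p\times_A(M\oplus R_p).
\end{equation}

Let $p>g+1$ be a prime not dividing $h^0(\theta)$, and put $L=\theta^p$. The
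commutator pairing of $\Th(L)$ is nondegenerate on $A[p]$. Choose a subgroup
$\Gamma\cong(\BZ/p)^2$ on which it is nontrivial. Lifts of order $p$ of a basis of
$\Gamma$ generate a nonabelian group $G_p\subset\Th(L)$ of order $p^3$. Let
$q:A\to A/\Gamma$ be the quotient. We claim that
\[
\nu:=t^{-p}\big(3g-[M_p]-t^{(1-2g)p}\big)\in q^*K_0(A/\Gamma).
\]

Work in the subring $\BZ[t^{\pm1}]\subset K_0(A)$, where $(t-1)^{g+1}=0$. The element
$u=t^{-p}-1$ is divisible by $p$. Hence $t^{-p^2}=(1+u)^p\equiv1\pmod{p^2}$, and
\[
\nu\equiv2g(1+u)-(1+u)^{2g}\equiv2g-1\pmod{p^2}.
\]
It is thus enough to show that $p^2t^j=q^*q_*t^j$ for all $j$. We have
$q^*q_*\theta^j=\theta^j\otimes\bigoplus_{a\in\Gamma}Q_a$, where $a\mapsto Q_a$ is a
homomorphism to $\Pic(A)$. Let $Q$ be a line bundle with $Q^p$ trivial, and put
$v=[Q]-1$. The equations $v^{g+1}=0$ and $(1+v)^p=1$ show that $pv$ times a unit is
zero. So $pv=0$, and
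\[
\sum_{i=0}^{p-1}[Q]^i=\sum_{i=0}^{g}\binom p{i+1}v^i=p .
\]
Therefore $\sum_{a\in\Gamma}[Q_a]=p^2$, which proves the claim.

The variety $J'=J_p/\Gamma$ is the pullback of $J$ to $A/\Gamma$. It is smooth and
affine of dimension $2g$, and $\mathrm{CH}^{2g}(J')=\mathrm{CH}^{2g}(A/\Gamma)=0$. By
the two splitting theorems, every class of rank $2g-1$ on $J'$ is the class of a
vector bundle. So there is a $\Gamma$-equivariant vector bundle $E'$ on $J_p$ whose
class is the pullback of $\nu$. On $J_p$, the bundles
\[
M\oplus R_p\qquad\text{and}\qquad L^{1-2g}\oplus(L\otimes E')
\]
have rank $2g$ and the same class $3g-[M_p]$, so they are isomorphic. The group
$G_p$ acts faithfully on the second. By \eqref{swap}, it acts faithfully on $W$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let an abelian variety $B$ of dimension $g$ act faithfully on a projective model
$Y$. By equivariant resolution, we may take $Y$ smooth. The Nishi--Matsumura
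theorem (see \cite{Bri}) gives a $B$-equivariant morphism $Y\to A$, where $A$ is
the quotient of $B$ by a finite subgroup.

Take $W\to A$ from Proposition \ref{example}. The finite group $G_p\times_AB$ acts
faithfully on the $\BA^r$-bundle $(W\times_AY)\times\BA^{r-3g}$ over $Y$. It maps
onto $G_p$, so its abelian subgroups have index at least $p$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Suppose the assertion fails. Lemma \ref{exist} gives a critical triple
$(W,\pi,\CG)$ with fibers $\BA^r$. Every nonzero abelian subvariety of $B$, and
hence every nonzero quotient of $B$, has dimension at least $g$. Put $T=T_{W/B}$.

\textbf{Step 1.} We show that $c_j(T)=0$ in $H^{2j}(W,\BZ)$ for $j>0$. By
\textbf{a}, the map $\pi^*$ is an isomorphism of integral mixed Hodge structures.
So it is an isomorphism on Deligne--Beilinson cohomology \cite{EV}. Write the
$j$-th Chern class of $T$ there as $\pi^*z$. Then $z$ is invariant under the image
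of $\CG$.

The map $b\mapsto t_b^*z-z$ is a homomorphism of complex tori from $B$ to its
$j$-th intermediate Jacobian. On lattices it is, up to sign, the contraction
$H_1(B,\BZ)\to H^{2j-1}(B,\BZ)$ with the cohomology class of $z$. Its kernel is
Zariski dense, so it is zero. Hence all contractions of this class vanish, and so
does the class.

\textbf{Step 2.} We pass to fixed loci. Let $G\subset\CG$ be finite, and let $N$ be
the kernel of $G\to B$. By (F4) and (F1), the group $N$ has a characteristic
abelian subgroup $N_0$ of bounded index and bounded rank. So all subgroups of $G$
have boundedly many generators. The intersection $G_1$ of the kernels of all
homomorphisms from $G$ to the symmetric group on $r$ letters therefore has bounded
index.

Let $P$ be the Sylow $p$-subgroup of $N_0$, and put $Z=W^P$. By Smith theory and
\textbf{d}, the fibers of $Z\to B$ and the preimages of small balls have the mod $p$
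homology of a point. So $Z$ is a smooth variety, and $Z\to B$ induces an
isomorphism on cohomology with coefficients in $\BF_p$. By finite generation, the
same holds for $\BZ_{(p)}$ and $\BQ$.

Decompose $T|_Z=\bigoplus\CE_\chi$ according to the characters of $P$, with
$\CE_\chi$ of rank $r_\chi>0$. These characters separate the elements of $P$, and
$G_1$ preserves each summand. We regard the rational Chern classes of the
$\CE_\chi$ as Hodge classes on $B$. By Step 1,
\begin{equation}\label{chern}
\prod_\chi c(\CE_\chi)=1 .
\end{equation}

We claim that $c_1(\CE_\chi)=0$ rationally. For $\CE_\chi$ and its complement,
\eqref{chern} gives the defining relations of the cohomology ring of the
Grassmannian of $r_\chi$-planes in $\BC^r$. This Grassmannian has dimension at most
$r^2/4$. If $r^2<4g$, it follows that $c_1(\CE_\chi)^g=0$. But a nonzero class in
$\NS(B)_\BQ$ comes from a nondegenerate class on a nonzero quotient of $B$, so its
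$g$-th power is nonzero. This proves the claim when $r^2<4g$.

If $Y$ is a very general abelian variety with polarization $\theta$, then $Y$ is
simple and its ring of Hodge classes is $\BQ[\theta]/(\theta^{g+1})$ \cite{Ma}. Since
$B\ne0$ by (F4), we have $B=Y$. For $r\le g$, equation \eqref{chern} is an identity
of polynomials in $\theta$. So every factor equals $1$, and the claim holds again.

\textbf{Step 3.} We bound the commutator subgroup of $G_1$. The group $H^2(Z,\BZ)$
has no $p$-torsion. So $(\det\CE_\chi)^m$ has zero integral Chern class for some $m$
prime to $p$. It therefore extends to an element of $\Pic^0(\ov Z)$, where $\ov Z$
is a smooth projective completion of $Z$ over $B$.

We have $H^1(B,\BQ)=H^1(\ov Z,\BQ)=H^1(Z,\BQ)$. Hence $\Pic^0(B)\to\Pic^0(\ov Z)$ is
surjective and $\CO(Z)^*=\BC^*$. Thus $(\det\CE_\chi)^m$ is the pullback of some
$L\in\Pic^0(B)$, and the action of $G_1$ on it comes from a homomorphism to the
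commutative group $\Th(L)$.

It follows that each $\chi^{mr_\chi}$ is trivial on $P\cap[G_1,G_1]$. So this
$p$-group has exponent dividing $r!$. As $p$ is arbitrary, the same is true of
$N_0\cap[G_1,G_1]$. Hence $[G_1,G_1]\subset N$ has bounded order. By (F2), the group
$G$ is boundedly abelian. So $\CG$ is strongly Jordan, a contradiction.
\end{proof}

\begin{remark}\label{field}
It remains to justify the assumption $k=\BC$. If $\Aut(W)$ is not strongly Jordan,
then neither is some countable subgroup. There is a countable algebraically closed
subfield $k_0\subset k$ over which the following are all defined: the variety $W$,
this subgroup, the model $Y$ of (F5), the map $W\dashrightarrow Y$, and the bundle
structure in case (c). Embed $k_0$ in $\BC$. Extension of algebraically closed
fields changes neither $r(W)$ nor the dimensions of the abelian subvarieties of
$\Aut^0(Y)$. The hypothesis on $g(Y)$ was used only through these dimensions. So
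the proofs over $\BC$ give a contradiction.
\end{remark}

\end{document}
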